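\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ind}{\mathbf{1}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\form}{\mathcal{E}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Large time asymptotics of nonlocal Schr\"odinger semigroups]{A short proof of the large time asymptotics of nonlocal Schr\"odinger semigroups}
\author{Claude}
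\date{Autonomous unpublished manuscript}

\begin{abstract}
Kwa\'snicki, Mariano, Panzo and Wang recently proved that the survival probability of a symmetric L\'evy process in an open set, with or without a killing potential, decays at the exponential rate given by the bottom of the spectrum. We give a short proof of their theorem. The upper bound, which is the hard part, follows from one inequality: in a suitable norm equivalent to the supremum norm, a single step of the Feynman--Kac semigroup contracts almost as strongly as it does in $L^2$. No decomposition of the process and no large deviation estimate is needed. For stable processes, a second order version of the inequality gives the polynomial correction announced by the same authors.
\end{abstract}

\maketitle

\section{Introduction}

Let $X_t$ be a symmetric L\'evy process in $\R^d$ with Gaussian covariance matrix $a$ and L\'evy measure $\nu$. Its Dirichlet form is
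\[
 \form(f)=\frac12\int_{\R^d}\nabla f\cdot a\nabla f\,dx+\frac12\int_{\R^d}\int_{\R^d\setminus\{0\}}(f(x+y)-f(x))^2\,\nu(dy)\,dx .
\]
The basic examples are Brownian motion and the isotropic $\alpha$-stable process, which is generated by $-(-\Delta)^{\alpha/2}$. Given a nonempty open set $D\subseteq\R^d$ with exit time $\tau_D=\inf\{t\ge0:X_t\notin D\}$, and a locally bounded Borel function $V\colon D\to[0,\infty)$, put
\[
 u_t(x)=\ex^x\biggl[\exp\biggl(-\int_0^tV(X_v)\,dv\biggr)\ind_{\{\tau_D>t\}}\biggr].
\]
For $V=0$ this is the survival probability $\pr^x(\tau_D>t)$. The question is whether $u_t(x)$ decays at the rate
\[
 \lambda_{D,V}=\inf\biggl\{\form(f)+\int_D f^2V\,dx: f\in C_c^\infty(D),\ \|f\|_2=1\biggr\}.
\]
The spectral theorem gives this rate for square integrable initial data. When $D$ has infinite measure, however, the initial datum $\ind_D$ of $u_t$ is not square integrable.

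For Brownian motion the answer goes back to Simon \cite{Simon80,Simon81}; see also \cite[Theorem~3.1.2]{Sznitman}. Jump processes are harder, because their tails may be too heavy to localize $u_t$ to a ball of subexponential volume. Bounds of Mariano and Wang, and of Chen and Yu, lose a constant factor in the rate; we refer to \cite[Section~1]{KMPW} for these results and further history. Criteria for the related property of $L^p$-independence are given in \cite{Chen,TT}. The question was settled by Kwa\'snicki, Mariano, Panzo and Wang \cite{KMPW}. As in their work, the killed process is called \emph{irreducible} in $D$ if, for each $x\in D$ and each nonempty open $A\subseteq D$, we have $\pr^x(X_t\in A,\ t<\tau_D)>0$ for some $t>0$.

\begin{theorem}[{\cite[Theorem~1.1]{KMPW}}]\label{thm:general}
Let $X_t$, $D$ and $V$ be as above, and suppose that $X_t$ has a square integrable density for all large $t$. Then, for every $x\in D$,
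\[
 \limsup_{t\to\infty}\frac{\log u_t(x)}{t}\le-\lambda_{D,V}.
\]
If the killed process is irreducible in $D$, then, for every $x\in D$,
\[
 \lim_{t\to\infty}\frac{\log u_t(x)}{t}=-\lambda_{D,V}.
\]
\end{theorem}

The proof of the upper bound in \cite{KMPW} conditions on the large jumps of $X_t$. It then combines an $L^2$ estimate for time-dependent domains and potentials with a Chernoff--Bennett inequality for the small jumps and a comparison of the spectra of the original and the truncated process. The lower bound uses a confining potential, a compactness theorem and a ground state.

Our proof of the upper bound replaces all of these steps by a change of norm. We measure a bounded function $f$ by the largest size, in $L^2\cap L^\infty$, of the functions $e^{-\delta|\cdot-z|}f$, where $z\in\R^d$. Moving this weight through one step of the semigroup produces an error term in which only the center $z$ has changed. The supremum over $z$ absorbs this change, however long the jump was. The error has relative size $\ex^0[1-e^{-\delta|X_s|}]$, where $s$ is the time step, and this tends to zero with $\delta$ without any moment assumption. For the lower bound we use Jensen's inequality and a covering argument.

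The ingredients have a history. Exponential weights are the basis of Davies' method \cite{Davies}, and weighted estimates are a standard route to $L^p$-independence and to $L^\infty$ bounds; see \cite{KV,Vogt}. The idea of commuting a convolution-dominated operator with slowly varying cutoffs comes from Sj\"ostrand's proof of Wiener's lemma \cite{Sjostrand}. Shin and Sun \cite{SS} combine it with norms built from translated cutoffs, and theirs is the closest argument known to us; see also \cite{Barnes} for earlier results on $L^p$ spectra of integral operators. None of these results is used below. The point of the present note is that, with the right norm, the idea takes a few lines, loses no constant, and requires no regularity of the kernel.

The upper bound that we obtain is uniform in $x$. Consequently, the corollary on $L^p$-independence in \cite{KMPW} holds without irreducibility. Here $P_t^M$ is the Feynman--Kac semigroup, recalled in Section~\ref{sec:prelim}.

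\begin{corollary}[$L^p$-independence]\label{cor:lp}
If $X_t$ has a square integrable density for all large $t$, then $t^{-1}\log\|P_t^M\|_{p\to p}\to-\lambda_{D,V}$ as $t\to\infty$, for every $p\in[1,\infty]$.
\end{corollary}

One may also ask for the polynomial correction to the exponential decay. For Brownian motion, Vogt \cite{Vogt} obtained the exponent $d/4$. For stable processes, the exponent $d/(2\alpha)+d/2$ is proved in \cite{KMPW}. The following improvement is announced there, together with its optimality, and the proof is deferred to a forthcoming paper. We have not seen that paper, and we claim no priority for the statement.

\begin{theorem}\label{thm:stable}
Let $X_t$ be the isotropic $\alpha$-stable process, $0<\alpha<2$. There is a constant $C=C(d,\alpha)$ such that, for all $D$ and $V$ as above,
\[
 u_t(x)\le C(1+\lambda_{D,V}t)^{d/(2\alpha)}e^{-\lambda_{D,V}t},\qquad t>0,\ x\in D .
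\]
\end{theorem}

\subsection{Organization of the paper}
Section~\ref{sec:prelim} collects standard facts. Section~\ref{sec:gen} contains the whole proof of Theorem~\ref{thm:general} and Corollary~\ref{cor:lp}. Theorem~\ref{thm:stable} is proved separately in Section~\ref{sec:stable}. Section~\ref{sec:examples} shows that the hypotheses of Theorem~\ref{thm:general} cannot simply be omitted.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and assumptions}
We write $\lambda=\lambda_{D,V}$, and note that $0\le\lambda<\infty$. We fix $s>0$ such that, under $\pr^0$, $X_s$ has a density $p_s\in L^2(\R^d)$. Functions are real-valued and Borel, and $\|f\|_\infty$ is the supremum of $|f|$ over \emph{all} points of $\R^d$.

\subsection{Multiplicative functionals}
Let $M_t=\exp(-\int_0^tV(X_v)\,dv)$ for $t<\tau_D$, and $M_t=0$ for $t\ge\tau_D$. By the Markov property, the operators
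\[
 P_t^Mf(x)=\ex^x[f(X_t)M_t]
\]
form a semigroup. The function $u_t=P_t^M\ind$ is nonincreasing in $t$ and vanishes outside $D$.

We have $M_t>0$ almost surely on $\{t<\tau_D\}$. Indeed, by quasi-left-continuity, the exit times from an exhaustion of $D$ by relatively compact open sets increase to $\tau_D$ almost surely, and $V$ is bounded on each of these sets.

\subsection{Dirichlet forms}
We use the standard fact that $P_t^M$ is a strongly continuous symmetric semigroup on $L^2(D)$, whose form is the closure of $\form_M(f)=\form(f)+\int_Df^2V\,dx$, $f\in C_c^\infty(D)$; see \cite[Sections~4.4 and~6.1]{FOT}. Thus $P_t^M$ is a nonnegative definite operator on $L^2(\R^d)$, and
\begin{equation}\label{eq:l2}
 \|P_t^M\|_{2\to2}=e^{-\lambda t}.
\end{equation}
If $f\in C_c^\infty(D)$ and $\|f\|_2=1$, the spectral measure of $f$ is a probability measure with mean $\form_M(f)$. Jensen's inequality therefore gives
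\begin{equation}\label{eq:jensen}
 e^{-t\form_M(f)}\le\langle f,P_t^Mf\rangle\le\|f\|_\infty^2\int_{\supp f}u_t(y)\,dy .
\end{equation}

\section{General L\'evy processes}\label{sec:gen}

The two bounds are proved independently of each other.

\subsection{Lower bound}
In view of \eqref{eq:jensen}, we only have to compare $u_t(x)$ with a local integral of $u_t$.

\begin{lemma}\label{lem:lower}
If the killed process is irreducible in $D$, then $\liminf_{t\to\infty}t^{-1}\log u_t(x)\ge-\lambda$ for every $x\in D$.
\end{lemma}

\begin{proof}
Let $f\in C_c^\infty(D)$, $\|f\|_2=1$, and $F=\supp f$. Choose $r>0$ so that the compact set $\{y:\dist(y,F)\le3r\}$ lies in $D$, and let $L$ be a bound for $V$ on this set. Let $q\le p_s$ be the density of the measure
\[
 \pr^0\bigl(X_s\in dy,\ |X_v|<r\text{ for all }v\le s\bigr).
\]
This measure is symmetric. It is nonzero by translation invariance and \eqref{eq:jensen}, applied to a ball of radius $r/2$ with zero potential. Since $q\in L^2$, the function $q*q$ is continuous, and $q*q(0)=\|q\|_2^2>0$. Hence $q*q$ is bounded below by a positive constant on $B(0,2\eps)$ for some $\eps\in(0,r)$.

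Let $B$ be an open ball of radius $\eps$ centered in $F$, and let $y\in B$. Keeping only the paths that stay within distance $r$ of $y$ during $[0,s]$, and within distance $r$ of $X_s$ during $[s,2s]$, we get
\[
 u_t(y)\ge P_{2s}^Mu_t(y)\ge e^{-2sL}\int_{\R^d}(q*q)(z-y)\,u_t(z)\,dz\ge c\int_Bu_t(z)\,dz ,
\]
where $c>0$ does not depend on $t$ or $y$. By irreducibility, $P_{t_0}^M\ind_B(x)>0$ for some $t_0>0$, and
\[
 u_t(x)\ge P_{t_0}^Mu_t(x)\ge c\,P_{t_0}^M\ind_B(x)\int_Bu_t(z)\,dz .
\]
Finitely many such balls cover $F$. By \eqref{eq:jensen}, it follows that $u_t(x)\ge c'e^{-t\form_M(f)}$ with $c'>0$ independent of $t$. It remains to take the infimum of $\form_M(f)$ over $f$.
\end{proof}

\subsection{Upper bound}
Put $K=P_s^M$, $\rho=e^{-\lambda s}$ and $\eta=\rho/\|p_s\|_2$, and consider the translation invariant norm
\[
 \|g\|_*=\max\bigl\{\|g\|_2,\ \eta\|g\|_\infty\bigr\}.
\]
We have $\|Kg\|_2\le\rho\|g\|_2$ by \eqref{eq:l2}, and $\|Kg\|_\infty\le\|p_s\|_2\|g\|_2$ by $M_s\le1$ and the Cauchy--Schwarz inequality. Thus
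\begin{equation}\label{eq:star}
 \|Kg\|_*\le\rho\|g\|_* .
\end{equation}
For $\delta>0$ and bounded $f$, define
\[
 w_z(x)=e^{-\delta|x-z|},\qquad N(f)=\sup_{z\in\R^d}\|w_zf\|_* .
\]
Since $w_z(z)=1$, we have $\eta\|f\|_\infty\le N(f)\le\|w_0\|_*\|f\|_\infty$.

\begin{lemma}\label{lem:step}
Let $\eps_\delta=\int_{\R^d}(1-e^{-\delta|y|})p_s(y)\,dy$. For every bounded $f\ge0$,
\[
 N(Kf)\le(\rho+\eps_\delta)N(f).
\]
\end{lemma}

\begin{proof}
Since $e^{-\delta|y|}w_z(x)\le w_z(x+y)$ and $w_z(x)=w_{z+y}(x+y)$, we have
\[
 w_z(x)\le w_z(x+y)+(1-e^{-\delta|y|})\,w_{z+y}(x+y).
\]
Put $y=X_s-x$, multiply by $f(X_s)M_s$, and apply $\ex^x$. Using $M_s\le1$ in the last term, we obtain
\[
 w_z(x)Kf(x)\le K(w_zf)(x)+\int_{\R^d}(1-e^{-\delta|y|})\,(w_{z+y}f)(x+y)\,p_s(y)\,dy .
\]
Now take the norm $\|\cdot\|_*$ in the variable $x$. The first term on the right contributes at most $\rho N(f)$, by \eqref{eq:star}. The second contributes at most $\eps_\delta N(f)$, by Minkowski's inequality and translation invariance.
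\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
For $t\ge s$ and $n=\lfloor t/s\rfloor$ we have $u_t\le K^n\ind$. By Lemma~\ref{lem:step},
\[
 \eta\|u_t\|_\infty\le N(K^n\ind)\le(\rho+\eps_\delta)^n\|w_0\|_* .
\]
Therefore $\limsup_{t\to\infty}t^{-1}\log\|u_t\|_\infty\le s^{-1}\log(\rho+\eps_\delta)$. By dominated convergence, $\eps_\delta\to0$ as $\delta\to0$, and so
\begin{equation}\label{eq:uniform}
 \limsup_{t\to\infty}\frac{\log\|u_t\|_\infty}{t}\le-\lambda .
\end{equation}
This gives the first assertion. Together with Lemma~\ref{lem:lower}, it gives the second.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lp}]
By symmetry, $P_t^M$ has the same norm on $L^p$ as for the conjugate exponent. The Riesz--Thorin theorem then gives $\|P_t^M\|_{2\to2}\le\|P_t^M\|_{p\to p}\le\|u_t\|_\infty$, and we conclude by \eqref{eq:l2} and \eqref{eq:uniform}.
\end{proof}

\begin{remark}\label{rem:density}
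It is enough that $X_s$ has a density $p_s$ for some $s$, square integrable or not. In Lemma~\ref{lem:lower}, replace $q$ by $\min\{q,1\}$. For the upper bound, fix $R>0$ and let $K'f(x)=\ex^x[f(X_s)M_s;\ p_s(X_s-x)\le R]$. The proof of Lemma~\ref{lem:step} applies to $K'$ with $\eta=\rho/\sqrt R$. Moreover, Minkowski's inequality gives $N(Kf-K'f)\le N(f)\int_{\{p_s>R\}}p_s$, and this integral tends to zero as $R\to\infty$.
\end{remark}

\section{Isotropic stable L\'evy processes}\label{sec:stable}

To reach the exponent $d/(2\alpha)$, we use the symmetry of $K$ to cancel the part of the error that is linear in $\delta$. We keep the notation $K$, $\rho$ and $w_z$, and we put $N_2(f)=\sup_z\|w_zf\|_2$.

\begin{lemma}\label{lem:second}
Let $m_\delta=\int_{\R^d}\min\{1,\delta^2|y|^2\}p_s(y)\,dy$. For every bounded $f\ge0$,
\[
 N_2(Kf)^2\le(\rho^2+6m_\delta)N_2(f)^2 .
\]
\end{lemma}

\begin{proof}
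Fix $z$, and write $w=w_z$, $g=wf$ and $wKf=Kg+h$. If $K(x,dy)$ denotes the kernel of $K$, then $h(x)=\int(w(x)-w(y))f(y)K(x,dy)$. The spectrum of $K$ lies in $[0,\rho]$, so $\|Kg\|_2^2+\|Kg-\rho g\|_2^2\le\rho^2\|g\|_2^2$. Hence
\begin{align*}
 \|wKf\|_2^2&=\|Kg\|_2^2+2\langle Kg-\rho g,h\rangle+2\rho\langle g,h\rangle+\|h\|_2^2\\
 &\le\rho^2\|g\|_2^2+2\rho\langle g,h\rangle+2\|h\|_2^2 .
\end{align*}
Let $J=\iint(w(x)-w(y))^2f(y)^2K(x,dy)\,dx$. The Cauchy--Schwarz inequality gives $\|h\|_2^2\le J$. Since the measure $K(x,dy)\,dx$ is symmetric,
\[
 2\langle g,h\rangle=\iint(w(x)-w(y))^2f(x)f(y)K(x,dy)\,dx\le J .
\]
Thus $\|wKf\|_2^2\le\rho^2N_2(f)^2+3J$. Finally, $K(x,dy)\le p_s(y-x)\,dy$, and
\[
 (w_z(y-v)-w_z(y))^2\le\min\{1,\delta^2|v|^2\}\bigl(w_{z+v}(y)^2+w_z(y)^2\bigr),\qquad v\in\R^d.
\]
Substituting $x=y-v$, we find that $J\le2m_\delta N_2(f)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
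Below, $C$ denotes constants that depend only on $d$ and $\alpha$. The case $\lambda=0$ is trivial. Otherwise, by scaling, we may replace $D$ and $V$ by $\lambda^{1/\alpha}D$ and $\lambda^{-1}V(\lambda^{-1/\alpha}\,\cdot\,)$, and assume that $\lambda=1$. We may also assume that $t\ge1$. Take $s=1$ and $\delta=t^{-1/\alpha}\le1$.

The classical bound $p_1(y)\le C(1+|y|)^{-d-\alpha}$ (see \cite{BG}) gives $m_\delta\le C\delta^\alpha=C/t$. With $n=\lfloor t\rfloor-1$, Lemma~\ref{lem:second} yields
\[
 N_2(K^n\ind)\le e^{-n}(1+C/t)^{n/2}\|w_0\|_2\le Ct^{d/(2\alpha)}e^{-t}.
\]
Since $w_z\ge e^{-\sqrt d}$ on the cube $z+[0,1]^d$, the same bound on $p_1$ shows that, for bounded $f\ge0$,
\[
 Kf(x)\le C\sum_{k\in\Z^d}(1+|k|)^{-d-\alpha}\|f\|_{L^2(x+k+[0,1]^d)}\le CN_2(f).
\]
Taking $f=K^n\ind$ and using $u_t\le K^{n+1}\ind$ completes the proof.
\end{proof}

\section{Examples}\label{sec:examples}

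\begin{example}[No density]
Let $X_t$ be the compound Poisson process in $\R$ with symmetric jumps $\pm1$, and take $D=\R$ and $V=\ind_{\R\setminus\Z}$. Then $\lambda_{D,V}\ge1$, while $u_t(0)=1$ for all $t$. So the density assumption, which can be weakened as in Remark~\ref{rem:density}, cannot be removed from the upper bound.
\end{example}

\begin{example}[No irreducibility]
For Brownian motion in $D=(0,1)\cup(2,4)$ with $V=0$, we have $\lambda_{D,V}=\pi^2/8$. For $x\in(0,1)$, however, $u_t(x)$ decays at the rate $\pi^2/2$. So irreducibility cannot be removed from the lower bound.
\end{example}

\end{document}
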